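\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemA}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\m}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\SLE}{\operatorname{SLE}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sbc}{\mathfrak{s}}
\newcommand{\bG}{\overline{\Gamma}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\def\k{\kappa}\def\e{\varepsilon}\def\g{\gamma}\def\G{\Gamma}
\def\l{\lambda}\def\a{\alpha}\def\s{\sigma}

\title{Large deviations of multichordal $\SLE_{0+}$ at the optimal resolution,\\ and an arclength correction to the Loewner energy}
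\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the finest spatial scale at which multichordal $\SLE_\k$ obeys the large deviation principle of Peltola and Wang as $\k\to0+$. We prove upper and lower bounds that hold simultaneously for all Borel sets of curves, up to an $\e$-enlargement, with explicit error terms. The distance may be the Hausdorff distance or the uniform distance between capacity-parametrized curves. Each of the two large deviation bounds holds in this uniform sense if and only if $\e\gg\k^{3/2}$.

We also find the exact rate at the threshold. If $\e\to0$ and $\k^{3/2}/\e\to\theta$, then the $\e$-ball around any multichord has exponential rate equal to its Loewner energy plus $\sbc\theta$ times its length. Here $\sbc$ is the small ball constant of a Riemann--Liouville process. No smoothness of the multichord is assumed.

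\medskip\noindent\textbf{Keywords:} Schramm--Loewner evolution, large deviations, Loewner energy, small ball probabilities
\end{abstract}

\section{Introduction}

For small $\k$, the probability that $\SLE_\k$ follows a given curve decays exponentially in $1/\k$, at a rate given by the Loewner energy of the curve~\cite{W}. Peltola and Wang~\cite{PW} made this into a large deviation principle (LDP) for multichordal $\SLE_{0+}$ in the Hausdorff metric. Guskov~\cite{Gus} treated one capacity-parametrized chord on bounded time intervals, and Abuzaid and Peltola~\cite{AP} obtained the LDP for entire capacity-parametrized multichords. Other variants of SLE are covered in~\cite{Kru,CHW,AHP}.

In these theorems the event is fixed before $\k$ tends to zero, so they describe the curves at a fixed spatial resolution. In this article the event may depend on $\k$ in an arbitrary way. We show that the Loewner energy remains the correct rate down to the resolution $\k^{3/2}$, and no further. This scale is far below the size $\sqrt\k$ of the typical fluctuations of the curves.

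\subsection*{Reminder: multichordal SLE and its energy}

We work in the unit disc $\m D$. The results transfer to any Jordan domain if, as in~\cite{PW}, distances are measured after uniformizing. Fix distinct points $x_1,\dots,x_{2n}\in\partial\m D$ and a planar link pattern $\a=\{\{a_j,b_j\}\}_{j\le n}$. Fix also M\"obius maps $\varphi_j\colon(\m H;0,\infty)\to(\m D;x_{a_j},x_{b_j})$. Let $\mc X$ be the set of tuples $\bG=(\G_1,\dots,\G_n)$ with $\G_j=\varphi_j\circ\g_j$, where $\g_j\colon[0,\infty)\to\overline{\m H}$ is a capacity-parametrized simple chord from $0$ to $\infty$. The \emph{multichords} form the subset $\mc X_\a$ of pairwise disjoint tuples.

The energy of a chord with driving function $W$ is $I(W)=\frac12\int_0^\infty W'(t)^2\dd t$, or $\infty$ if $W$ is not absolutely continuous. Let $I_0(\bG)$ be the sum of the $n$ energies. With $\mu^{\rm loop}$ the Brownian loop measure in $\m D$, put
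\[
m(\bG)=\int\big(\#\{\text{chords hit by the loop}\}-1\big)_+\dd\mu^{\rm loop}
\]
on $\mc X_\a$, and $m=\infty$ elsewhere. Let $\m Q^\k$ be the law of $n$ independent $\SLE_\k$ chords. For $\k<8/3$, multichordal $\SLE_\k$ is the probability measure
\begin{equation}\label{eq:RN}
\mathrm d\m P_\a^\k=\frac1{Z_\a^\k}\,e^{c(\k)m/2}\dd\m Q^\k,\qquad c(\k)=\frac{(3\k-8)(6-\k)}{2\k}.
\end{equation}
Under it, each chord is, given the others, a chordal $\SLE_\k$ in its component. The multichordal energy is
\[
I^\a=I_0+12m-I_*,\qquad I_*=\min\,(I_0+12m).
\]
We write $I^\a(A)=\inf_AI^\a$.

Let $d_h(\bG,\bG')$ be the largest of the Hausdorff distances between $\G_j$ and $\G_j'$, and let $d_\infty(\bG,\bG')=\max_j\sup_t|\G_j(t)-\G'_j(t)|$.

\begin{theorem}[{\cite[Thm.~1.5]{PW} for $d_h$; \cite[Thm.~1.4]{AP} for $d_\infty$}]\label{thm:PW}
For either metric, $I^\a$ has compact level sets. For closed $F$ and open $O$ in $\mc X_\a$,
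\[
\limsup_{\k\to0+}\k\log\m P_\a^\k[F]\le-I^\a(F),\qquad
\liminf_{\k\to0+}\k\log\m P_\a^\k[O]\ge-I^\a(O).
\]
\end{theorem}

\subsection{Large deviations at the optimal resolution}

From now on, $d$ is any metric with $d_h\le d\le d_\infty$. For instance, it can be the uniform distance modulo reparametrization. We write $A^\e=\{\bG\in\mc X_\a\,|\,d(\bG,A)<\e\}$.

\begin{thm}\label{thm:quant}
For every $M<\infty$ there are $C,\k_0>0$, depending only on $M$ and the maps $\varphi_j$, with the following property. Let $\k\le\k_0$ and $\k^{3/2}\le\e\le\k$, and put $\theta=\k^{3/2}/\e$. Then, for every Borel set $A\subset\mc X_\a$,
\begin{align}
\k\log\m P_\a^\k[A]&\le-\min\{I^\a(A^\e),M\}+C\sqrt\theta,\label{eq:up}\\
\k\log\m P_\a^\k[A^\e]&\ge-I^\a(A)-C(\theta+\k^{1/4})\qquad\text{if }I^\a(A)\le M.\label{eq:low}
\end{align}
\end{thm}

Larger $\e$ are covered by monotonicity. We do not claim that the error terms are best possible, but the range of $\e$ in which they tend to zero is optimal.

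\begin{thm}\label{thm:optimal}
For positive numbers $(\e_\k)$, the following are equivalent, all limits being taken as $\k\to0+$.
\begin{enumerate}[(a)]
\item $\e_\k/\k^{3/2}\to\infty$.
\item For all Borel sets $A_\k$, we have $\limsup\k\log\m P_\a^\k[A_\k]\le-\liminf I^\a(A_\k^{\e_\k})$.
\item For all Borel sets $A_\k$, we have $\liminf\k\log\m P_\a^\k[A_\k^{\e_\k}]\ge-\limsup I^\a(A_\k)$.
\end{enumerate}
\end{thm}

Given the compactness of the level sets, the two bounds of Theorem~\ref{thm:PW} follow from the special case of (b) and (c) in which neither the set nor $\e$ depends on $\k$.

\subsection{The critical resolution}

Let $B$ be a standard Brownian motion and $R(t)=\int_0^t\sqrt{t-s}\dd B_s$. This Riemann--Liouville process is self-similar of index one. By~\cite{LL} and~\cite[Sec.~3--4]{LS}, the limit
\begin{equation}\label{eq:s}
\sbc=-\lim_{K\to\infty}\frac1K\log\m P\Big[\sup_{[0,K]}|R|\le1\Big]
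\end{equation}
exists in $(0,\infty)$. Let $\len(\bG)$ be the total Euclidean length of $\bG$. It is finite whenever the energy is.

\begin{thm}\label{thm:critical}
Suppose that $\e_\k\to0$ and $\k^{3/2}/\e_\k\to\theta\in[0,\infty]$. Then, for every $\bG\in\mc X_\a$,
\[
\lim_{\k\to0+}\k\log\m P_\a^\k\big[d(\cdot,\bG)<\e_\k\big]=-I^\a(\bG)-\sbc\,\theta\,\len(\bG),
\]
where the right-hand side is $-\infty$ if $I^\a(\bG)=\infty$.
\end{thm}

The exponent has a simple explanation. On short scales, the transversal displacement of $\SLE_\k$ looks like $\sqrt\k R$ as a function of arclength. Keeping it below $\e$ costs a constant factor in probability per length $\ell=\e/\sqrt\k$. The total cost $1/\ell$ competes with $1/\k$ exactly when $\e\asymp\k^{3/2}$.

Theorem~\ref{thm:critical} is a nonlinear counterpart of de Acosta's theorem on shifted small balls for Brownian motion~\cite{dA}. For SLE, Carfagnini and Wang~\cite{CW} and Fan~\cite{Fan} computed limits of \emph{ratios} of the masses of thin neighborhoods at fixed $\k$. Their neighborhoods are conformal images of one another, so the cost of confinement cancels.

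Our proofs linearize the Loewner transform around an arbitrary finite-energy driver, and then study the linear map in a wavelet basis. Three ideas come from the theory of Gaussian measures:
\begin{itemize}[itemsep=0pt]
\item bounding small ball probabilities through series coefficients~\cite{Sto,LS};
\item deriving large deviations from isoperimetry~\cite{Led};
\item comparing small balls with metric entropy~\cite{KL}.
\end{itemize}
The main difficulty here is that a finite-energy chord may have unbounded speed. The admissible size of the coefficients therefore depends on the approximating chord, which is itself unknown. We resolve this with a fixed point argument.

\medskip\noindent\textbf{Organization.}
Section~\ref{sec:prelim} collects the tools and Section~\ref{sec:det} contains the deterministic estimates. Theorem~\ref{thm:quant} is proved in Section~\ref{sec:LDP}, and Theorems~\ref{thm:critical} and~\ref{thm:optimal} in Section~\ref{sec:crit}. Appendix~\ref{app} proves a derivative estimate for SLE.

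\smallskip\noindent\textbf{Conventions.}
Quoted results carry letters. We write $a\lesssim b$ for $a\le Cb$, and $a\asymp b$ if also $b\lesssim a$. Constants may depend on an energy bound $M$ and on the maps $\varphi_j$. The closed Euclidean disc is denoted by $\overline B(z,r)$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Loewner chains}

For a driving function $W$, let $\partial_tg_t=2/(g_t-W_t)$ and $f_t(z)=g_t^{-1}(z+W_t)$. For $y>0$ and $0\le s\le t$, put $Z_s=Z_s^{t,y}=g_s(f_t(\ii y))-W_s$. Then
\begin{equation}\label{eq:flow}
\partial_s(Z_s+W_s)=\frac2{Z_s},\qquad Z_t=\ii y,\qquad f_s(Z_s)=Z_0,\qquad f_s'(Z_s)=\exp\int_0^s\frac{2\dd u}{Z_u^2}.
\end{equation}
In particular, $|f_t'(\ii y)|\ge y/\Im f_t(\ii y)$. If $t-s\le y^2$, then~\eqref{eq:flow} gives
\begin{equation}\label{eq:short}
y\le\Im Z_s\le3y,\qquad|\Re Z_s|\le|W_t-W_s|+2y,\qquad e^{-2}\le\frac{|f_t'(\ii y)|}{|f_s'(Z_s)|}\le e^2.
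\end{equation}
We also use the following standard bounds for the curve $\g$ driven by $W$ (see~\cite{Law}):
\begin{equation}\label{eq:hull}
\Im\g_t\le2\sqrt t,\qquad\sup_{[0,t]}|\g|\asymp\sqrt t+\sup_{[0,t]}|W|.
\end{equation}

\begin{lemA}[{\cite[Prop.~2.1]{W}; \cite[Sec.~2.3 and App.~A]{PW}}]\label{lem:known}
\leavevmode
\begin{enumerate}[(i)]
\item A driver of energy at most $M$ generates a chord. In $\m D$, this chord is the image of the hyperbolic geodesic under a $K(M)$-quasiconformal self-map that fixes $\partial\m D$ pointwise.
\item Let $p_\k(r)$ be the probability that $\SLE_\k$ in $(\m H;0,\infty)$ visits $\{|z|=r\}$ after hitting $\{|z|=1\}$. Then $\limsup_{\k\to0+}\k\log p_\k(r)\to-\infty$ as $r\to0$.
\end{enumerate}
\end{lemA}

Let $G_\k$ be the set of drivers that generate a chord $\g$ and satisfy
\begin{equation}\label{eq:G}
\begin{aligned}
|f_t'(\ii v\sqrt t)|&\le v^{9/10}&&\text{for }\k^5\le t\le\k^{-5}\text{ and }0<v\le\k^{1/4},\\
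|\g_t|&\ge\k^{-9/4}&&\text{for }t\ge\k^{-5}.
\end{aligned}
\end{equation}
The next estimate is proved in Appendix~\ref{app}.

\begin{prop}\label{prop:G}
We have $\k\log\m P[\sqrt\k B\notin G_\k]\to-\infty$ as $\k\to0+$.
\end{prop}

\subsection{Gaussian inequalities}

\begin{lemA}[{see~\cite{Led,LiS}}]\label{lem:gauss}
Let $\xi$ be a sequence of independent standard Gaussian variables, and let $S$ be a Borel set of sequences.
\begin{enumerate}[(i)]
\item \textup{(Cameron--Martin)} If $S=-S$ and $v\in\ell^2$, then $\m P[\xi\in S+v]\ge e^{-\|v\|^2/2}\,\m P[\xi\in S]$.
\item \textup{(Borell, Sudakov--Tsirelson)} If $\m P[\xi\in S]\ge1/2$, then $\xi\in S+\{v\,|\,\|v\|_{\ell^2}\le r\}$ outside an event of probability at most $e^{-r^2/2}$.
\item \textup{(Khatri, \v Sid\'ak)} If $S$ is convex and symmetric, then $\m P[\xi\in S,\,|\xi_1|\le a]\ge\m P[\xi\in S]\,\m P[|\xi_1|\le a]$.
\item \textup{(Anderson)} If $X$ is a centered Gaussian vector in a separable Banach space and $Y$ is independent of $X$, then $\m P[\|X+Y\|\le a]\le\m P[\|X\|\le a]$.
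\end{enumerate}
\end{lemA}

\section{The Loewner transform near a finite-energy chord}\label{sec:det}

In this section, $\l$ is a driver with $I(\l)\le M$, and $\g$ is its chord. We let $\varphi$ be one of the $\varphi_j$ and put $\G=\varphi\circ\g$. On $\overline{\m H}$ we have $|\varphi'(z)|\asymp(1+|z|)^{-2}$ and $|\varphi''(z)|\lesssim(1+|z|)^{-3}$.

\subsection{Estimates for the flow}

We extend the notation~\eqref{eq:flow} for the driver $\l$ to $y=0$ by setting $Z_s^t=Z_s^{t,0}=g_s(\g_t)-\l_s$ for $s<t$. Define
\[
E_s^{t,y}=\exp\int_0^s\frac{\l'_u}{Z_u^{t,y}}\dd u,\qquad E^t_s=E^{t,0}_s,\qquad \mc J(t)=\int_0^t\frac{|\l'_s|}{\sqrt{t-s}}\dd s,\qquad C_0=e^{M/8}.
\]
Since $\partial_s\log Z=2/Z^2-\l'/Z$, we have
\begin{equation}\label{eq:D}
f_s'(Z_s)=Z_sE_s/Z_0.
\end{equation}
Estimates like (i) below and the rectifiability in (iii) go back to Friz and Shekhar~\cite{FS} and Wang~\cite{W}. We include proofs in the form that we need.

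\begin{lem}\label{lem:flow}
\leavevmode
\begin{enumerate}[(i)]
\item For $y\ge0$, we have $C_0^{-1}\sqrt{y^2+t-s}\le\Im Z_s^{t,y}\le|Z_s^{t,y}|\lesssim\sqrt{y^2+t-s}$. In particular, $\Im\g_t\asymp|\g_t|\asymp\sqrt t$.
\item For all $p,T>0$, we have $\int_0^Te^{p\mc J(t)}\dd t\le C_pT$.
\item The chord $\g$ is locally absolutely continuous on $(0,\infty)$, with $\g'_t=-2E_t^t/\g_t$ almost everywhere. Moreover, $\len(\G)<\infty$.
\item For almost every $t_0>0$ and every fixed $A$, as $h\to0$,
\[
-\frac{2E_s^t}{\g_tZ_s^t}=\frac{\g'_{t_0}+o(1)\,(h/(t-s))^{1/4}}{2\ii\sqrt{t-s}}\qquad\text{uniformly for }t_0-h\le s<t\le t_0+Ah.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $y>0$ and write $Z=X+\ii Y$. Then
\[
\partial_s\log\frac{|Z|^2}{Y^2}=\frac{8X^2}{|Z|^4}-\frac{2\l'X}{|Z|^2}\ge-\frac{(\l')^2}8,
\]
so $|Z|\le C_0Y$. Now integrate $\partial_sY^2=-4Y^2/|Z|^2$. The case $y=0$ follows by taking a limit.

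(ii) By Brownian scaling we may take $T=1$. For $q\ge2$, Young's convolution inequality gives $\|\mc J\|_{L^q[0,1]}\le(1+q/2)^{1/2+1/q}\|\l'\|_2\lesssim\sqrt q$. Now sum the exponential series.

(iii) By the Loewner equation and~\eqref{eq:D},
\[
\partial_tf_t(\ii y)=f_t'(\ii y)\Big(\l_t'-\frac2{\ii y}\Big)=\frac{E_t^{t,y}}{Z_0^{t,y}}\,(\ii y\l_t'-2).
\]
We have $|E_t^{t,y}|\le e^{C_0\mc J(t)}$, and $E_t^{t,y}\to E_t^t$ as $y\to0$ whenever $\mc J(t)<\infty$. By (ii), dominated convergence gives the formula for $\g'$. It then follows from (ii) that $\len(\G[T,2T])\lesssim\sqrt T/(1+T)$, which is summable over dyadic $T$.

(iv) Integrating $\partial_sZ^2=4-2\l'Z$ gives
\begin{equation}\label{eq:Zsq}
(Z_s^t)^2=-4(t-s)\big(1+O(\|\l'\|_{L^2[s,t]})\big).
\end{equation}
Hence $Z_s^t=(2\ii+o(1))\sqrt{t-s}$. Suppose that $\mc J(t_0)<\infty$, and split the integral defining $\log E_s^t$ at $t_0-2h$. For $u<t_0-2h$ we have $t-u\ge(t_0-u)/2$, so the first part tends to $\log E_{t_0}^{t_0}$ by dominated convergence. By Cauchy--Schwarz, the second part is $o(1)\sqrt{\log((A+2)h/(t-s))}$. Together with (iii), this gives the claim.
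\end{proof}

Part (i) and Cauchy--Schwarz also give
\begin{equation}\label{eq:E}
\big|\log|E_u^t/E_s^t|\big|\lesssim\sqrt{\log\frac{t-s}{t-u}}\quad(s\le u<t),\qquad\text{hence}\qquad|E_s^t|\lesssim\Big(\frac t{t-s}\Big)^{1/20}.
\end{equation}

\subsection{Linearization}

For a continuous function $U$, put
\[
L_tU=-\frac2{\g_t}\int_0^tU_s\frac{E_s^t}{Z_s^t}\dd s,\qquad\Lambda_tU=\varphi'(\g_t)L_tU,\qquad\mc RU(t)=\frac12\int_0^t\frac{U_s\dd s}{\sqrt{t-s}}.
\]
Note that $\mc RB=R$, and that $L_tU=\mc RU(t)/\sqrt t$ when $\l=0$.

\begin{lem}\label{lem:lin}
There is $b_0=b_0(M)>0$ such that the following holds for $t>0$ and $0<b\le b_0$. Let $\l+U$ drive a simple curve $\tilde\g$, with maps $\tilde f_s$. Suppose that $|U|\le b\sqrt t$ on $[0,t]$, and that $|\tilde f_t'(\ii v\sqrt t)|\le v^{9/10}$ for $0<v\le b^{9/10}$. Then
\[
|\tilde\g_t-\g_t-L_tU|\lesssim b^{17/10}\sqrt t.
\]
\end{lem}

\begin{proof}
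By scaling, take $t=1$. Write $Z=Z^1$ and $E=E^1$, and put $y=b^{9/10}$, $s_1=1-y^2$ and $D_s=Z_sE_s/\g_1$. Then $D_0=1$ and $D'=2D/Z^2$.

Let $z=\tilde f_{s_1}(Z_{s_1}-U_{s_1})$ and $\Delta_s=\tilde g_s(z)-g_s(\g_1)$ for $s\le s_1$. Then $\Delta_{s_1}=0$ and $\Delta'=2/(Z+\Delta-U)-2/Z$. Suppose that $|\Delta|\le b^{0.99}$ on $[s,s_1]$. Since $|Z|\gtrsim y$ there, we have on this interval
\begin{equation}\label{eq:DDelta}
(D\Delta)'=\frac{2DU}{Z^2}+O\Big(b^{1.98}\frac{|D|}{|Z|^3}\Big).
\end{equation}
By~\eqref{eq:E}, $|E_u/E_s|\le b^{-o(1)}$ for $s\le u\le s_1$, as $b\to0$. Therefore
\[
|\Delta_s|\le\frac{b^{-o(1)}}{|Z_s|}\int_s^{s_1}\Big(\frac b{|Z_u|}+\frac{b^{1.98}}{|Z_u|^2}\Big)\dd u\le b^{1-o(1)}.
\]
For small $b$ this is less than $b^{0.99}$. By continuity,~\eqref{eq:DDelta} thus holds on all of $[0,s_1]$. Integrating it gives
\[
z-\g_1=-\int_0^{s_1}\frac{2DU}{Z^2}\dd s+O(b^{1.9})=L_1U+O(b^{1.8}),
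\]
because the integral over $[s_1,1]$ is $O(by^{9/10})$ by~\eqref{eq:E}.

It remains to compare $z$ with $\tilde\g_1$. The increment of $\l+U$ on $[s_1,1]$ is $O(y)$. By~\eqref{eq:short}, $\tilde f_1(\ii y)=\tilde f_{s_1}(w)$ for a point $w$ at bounded hyperbolic distance from $\ii y$. By Lemma~\ref{lem:flow}(i), $Z_{s_1}-U_{s_1}$ is also at bounded hyperbolic distance from $\ii y$. Koebe's distortion theorem and~\eqref{eq:short} give $|z-\tilde f_1(\ii y)|\lesssim y|\tilde f_1'(\ii y)|\le y^{19/10}$. Finally, $|\tilde f_1(\ii y)-\tilde\g_1|\le\int_0^yv^{9/10}\dd v\le y^{19/10}=b^{1.71}$.
\end{proof}

\subsection{Wavelet coefficients}\label{sec:wave}

Take two orthonormal functions on $[0,1]$ that are affine on each half and orthogonal to all affine functions. Their $L^2$-normalized copies on the dyadic intervals of $[0,\infty)$, of all lengths in $2^{\m Z}$, form an orthonormal basis $(\psi_Q)$ of $L^2(0,\infty)$; see~\cite{Alp}. We index this basis by the intervals $Q=[t_Q-h_Q,t_Q]$, each counted twice. The primitive $\Psi_Q(s)=\int_0^s\psi_Q$ is supported in $Q$ and satisfies
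\[
\int\Psi_Q=0,\qquad|\Psi_Q(s)|\lesssim\min\{h_Q,s\}/\sqrt{h_Q}.
\]
We realize Brownian motion as $B=\sum_Q\xi_Q\Psi_Q$, with independent standard Gaussian $\xi_Q$. A finite-energy driver is identified with its coefficient sequence, whose squared $\ell^2$-norm is twice the energy.

Fix a scale $\ell\in(0,1]$. Put $\chi(u)=\min\{u^2,u^{1/4}\}$ and $\rho(t)=\max\{t,1/t\}^{1/100}$, and define
\begin{equation}\label{eq:thresholds}
w_Q=\exp\Big(C_0\int_0^{t_Q}\frac{|\l'_s|\dd s}{\sqrt{t_Q+h_Q-s}}\Big),\qquad a_Q=\chi\Big(\frac{\ell t_Q}{h_Q}\Big)\rho(t_Q),\qquad x_Q=\frac{a_Q}{w_Q}.
\end{equation}
The weight $w_Q\ge1$ bounds the relative speed of $\g$ at the scale of $Q$. The threshold $x_Q=x_Q(\l)$ is the admissible size of $\xi_Q$. For fixed $M$, it depends continuously on $\l'\in L^2$.

\begin{lem}\label{lem:wave}
For $t>0$, $h\in2^{\m Z}$ and $A\ge1$,
\begin{equation}\label{eq:far}
\sum_{h_Q=h,\ t_Q+Ah\le t}\frac{|L_t\Psi_Q|}{w_Q}\lesssim\frac h{\sqrt{At}}.
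\end{equation}
Moreover,
\begin{equation}\label{eq:sums}
\sup_{s\le t}\sum_Qx_Q|\Psi_Q(s)|\lesssim\rho(t)\sqrt{\ell t},\qquad\sum_Qx_Q|\Lambda_t\Psi_Q|\lesssim\ell.
\end{equation}
\end{lem}

\begin{proof}
Let $h_Q=h$. If $t_Q+h\le t$, then $|E_s^t|\le w_Q$ on $Q$. Since $\partial_s(E/Z)=2E(\l'/Z^2-1/Z^3)$ and $\int\Psi_Q=0$, we get
\[
\sqrt t\,|L_t\Psi_Q|\lesssim w_Qh^{3/2}\int_Q\Big(\frac{|\l'_s|}{t-s}+\frac1{(t-s)^{3/2}}\Big)\dd s.
\]
Summing over $Q$ and using Cauchy--Schwarz proves~\eqref{eq:far}.

At most two further intervals of length $h$ meet $[0,t)$. For $s<t$ in such an interval, Cauchy--Schwarz gives
\[
\log\frac{|E_s^t|}{w_Q}\le C\Big(\int_{t-s}^\infty\big(r^{-1/2}-(r+2h)^{-1/2}\big)^2\dd r\Big)^{1/2}\le C+\frac14\log\frac{2h}{t-s}.
\]
Hence $\sqrt t\,|L_t\Psi_Q|\lesssim hw_Q$. If $h>t$, only $Q=[0,h]$ contributes, and $|L_t\Psi_Q|\lesssim t/\sqrt h$ by~\eqref{eq:E}. Altogether,
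\[
\sum_{h_Q=h}\frac{|L_t\Psi_Q|}{w_Q}\lesssim\min\Big\{\frac h{\sqrt t},\frac t{\sqrt h}\Big\}.
\]

Let $Q$ meet $[0,t)$. If $h\le t$, then $t_Q\le2t$, and $a_Q\lesssim\chi(\ell t/h)\rho(t)$ because $\chi(u)u^{-1/4}$ is nondecreasing. If $h>t$, then $a_Q\le\ell^2\rho(t)(h/t)^{1/100}$. Summing geometric series over $h$ gives the first bound in~\eqref{eq:sums}, as well as $\sum_Qx_Q|L_t\Psi_Q|\lesssim\ell\rho(t)\sqrt t$. In both sums the scale $h\asymp\ell t$ dominates. Finally, $|\varphi'(\g_t)|\rho(t)\sqrt t\lesssim1$.
\end{proof}

\begin{prop}\label{prop:approx}
Fix $A\ge1$, and let $\k^{3/2}\le\ell\le1$. Let $U=\sqrt\k\sum_Q\xi_Q\Psi_Q$ with $|\xi_Q|\le Ax_Q$ for all $Q$. Suppose that $\l+U\in G_\k$, and let $\tilde\G$ be the corresponding chord in $\m D$. Then
\[
\sup_t|\tilde\G_t-\G_t|\le\sup_t|\Lambda_tU|+o(1)\sqrt\k\,\ell\qquad\text{as }\k\to0,
\]
uniformly in $\ell$, $\l$ and $U$. In particular, for $A=1$ and small $\k$, the left-hand side is less than $C_1\sqrt\k\,\ell$ for some $C_1=C_1(M)\ge1$.
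\end{prop}

\begin{proof}
Let $\k^5\le t\le\k^{-5}$. By~\eqref{eq:sums}, Lemma~\ref{lem:lin} applies with $b=CA\k^{-1/20}\sqrt{\k\ell}$, and $|L_tU|\lesssim b\sqrt t$ by~\eqref{eq:E}. A Taylor expansion of $\varphi$ gives
\[
|\tilde\G_t-\G_t-\Lambda_tU|\lesssim b^{17/10}\le C_A\,\k^{0.265}\ell^{-0.15}\sqrt\k\,\ell\le C_A\,\k^{0.04}\sqrt\k\,\ell.
\]
For $t\le\k^5$, both curves are within $C\k^{5/2}$ of their starting point, by~\eqref{eq:hull}. For $t\ge\k^{-5}$, both are within $C\k^{9/4}$ of their endpoint. These errors are $o(\k^2)$, and $\k^2\le\sqrt\k\,\ell$. The last assertion follows from~\eqref{eq:sums}.
\end{proof}

We now estimate the cost of imposing the thresholds. Put $\Pi(x)=\min\{x^{-1/4},x^{-8}\}$ and $\pi_Q=\Pi(a_Q)$. For $x>0$ and $w\ge1$,
\begin{equation}\label{eq:Pi}
-\log\m P[|\xi_Q|\le x]\lesssim\Pi(x),\qquad\Pi(x/w)\le w^8\Pi(x),\qquad\mathbf 1\{x\le1\}\le\Pi(x).
\end{equation}
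Partition the intervals into the finite cells
\[
\mc Q_{j,k}=\{Q\,|\,h_Q=2^{k-j},\ 2^{k-1}<t_Q\le2^k\},\qquad j\ge0,\ k\in\m Z.
\]

\begin{lem}\label{lem:cost}
Let $\omega_{j,k}=2^{-|k|/400}\min\{(2^j\ell)^{1/2},(2^j\ell)^{-1}\}$. Then $\sum_{j,k}\omega_{j,k}\lesssim1$, and
\[
\sum_{Q\in\mc Q_{j,k}}\pi_Qw_Q^{16}\le C\omega_{j,k}/\ell.
\]
\end{lem}

\begin{proof}
For $t\in[t_Q,t_Q+h_Q]$ we have $w_Q\le e^{C_0\mc J(t)}$. Averaging over $t$ and using Lemma~\ref{lem:flow}(ii) gives $\sum_{\mc Q_{j,k}}w_Q^{16}\lesssim2^j$. On the same cell, $\pi_Q\lesssim2^{-|k|/400}\min\{(2^j\ell)^{-1/2},(2^j\ell)^{-2}\}$.
\end{proof}

\section{Large deviations at the optimal resolution}\label{sec:LDP}

\subsection{Independent chords}

\begin{prop}\label{prop:indep}
For every $M$ there are $C,\k_0,\theta_0>0$ such that the following hold for $\k\le\k_0$, $\k^{3/2}\le\e\le\sqrt\k$ and $\theta=\k^{3/2}/\e$.
\begin{enumerate}[(i)]
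\item If $I_0(\bG)\le M$, then $\m Q^\k[d_\infty(\cdot,\bG)<\e]\ge\exp(-(I_0(\bG)+C\theta)/\k)$.
\item Let $I_\e(\bG')=\inf\{I_0(\bG)\,|\,\bG\in\mc X,\ d_\infty(\bG,\bG')<\e\}$. If $\theta\le\theta_0$, then
\[
\m Q^\k[I_\e>u+C\sqrt\theta\,]\le2e^{-u/\k}\qquad\text{for }0\le u\le M.
\]
\end{enumerate}
\end{prop}

\begin{proof}
We use Section~\ref{sec:det} with the energy bound $(\sqrt M+1)^2$ and the scale $\ell=\e/(C_1\sqrt\k)$. Thus $\k/\ell=C_1\theta$.

(i) By independence it suffices to treat one chord, with driver $\l$. By~\eqref{eq:Pi} and Lemma~\ref{lem:cost}, the symmetric set $S=\{|\xi_Q|\le x_Q\text{ for all }Q\}$ has probability at least $e^{-C/\ell}$. By Lemma~\ref{lem:gauss}(i), the coefficients of $B-\l/\sqrt\k$ lie in $S$ with probability at least $e^{-I(\l)/\k-C/\ell}$. By Proposition~\ref{prop:G}, requiring also that $\sqrt\k B\in G_\k$ loses at most a factor $2$ when $\k$ is small. This factor is absorbed in $C/\ell$, and Proposition~\ref{prop:approx} concludes.

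(ii) Let $S=\{\sum_Q\pi_Q(1+|\xi_Q|)^{20}\le C_2/\ell\}$. By Lemma~\ref{lem:cost} and Markov's inequality, we can choose $C_2$ so that $S^n$ has probability at least $1/2$. Apply Lemma~\ref{lem:gauss}(ii) and Proposition~\ref{prop:G}. Outside an event of probability $2e^{-u/\k}$, each of the $n$ drivers lies in $G_\k$ and has the form
\[
W=\l^0+\sqrt\k\sum_Q\xi_Q^0\Psi_Q,\qquad\xi^0\in S,
\]
where the energies of the $n$ functions $\l^0$ sum to at most $u$.

Fix one such driver. We transfer the excess of its coefficients over the thresholds to the finite-energy part. For $v\in\ell^2$ with $I(v)\le1$, define
\[
(\mc Tv)_Q=\sqrt\k\,\operatorname{sign}(\xi_Q^0)\big(|\xi_Q^0|-x_Q(\l^0+v)\big)_+.
\]
With $w_Q$ the weights of $\l^0+v$, the last two bounds in~\eqref{eq:Pi} give
\[
(\mc Tv)_Q^2\le\k\,\pi_Qw_Q^8(1+|\xi^0_Q|)^{10}\le\k\,\pi_Q\big((1+|\xi_Q^0|)^{20}+w_Q^{16}\big).
\]
By Lemma~\ref{lem:cost}, $\mc Tv$ therefore belongs to
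\[
\mc K=\Big\{v\ \Big|\ \sum_{\mc Q_{j,k}}v_Q^2\le\beta_{j,k}\text{ for all }j,k\Big\},\qquad
\beta_{j,k}=\k\sum_{\mc Q_{j,k}}\pi_Q(1+|\xi_Q^0|)^{20}+\frac{C\k}\ell\,\omega_{j,k}.
\]
The numbers $\beta_{j,k}$ do not depend on $v$, and $\sum\beta_{j,k}\lesssim\theta$. Hence $\mc K$ is a compact convex subset of $\ell^2$, on which $I\le C\theta\le1$ if $\theta_0$ is small. The map $\mc T\colon\mc K\to\mc K$ is continuous in each coordinate, and so it is continuous. By Schauder's theorem it has a fixed point $v$.

Put $\l=\l^0+v$. The coefficients of $W-\l$ are bounded by $\sqrt\k\,x_Q(\l)$. By Proposition~\ref{prop:approx}, the chords driven by $W$ and $\l$ are at distance less than $\e$. The total energy of the $n$ drivers $\l$ is at most $(\sqrt u+\sqrt{nC\theta})^2\le u+C'\sqrt\theta$.
\end{proof}

\subsection{Interacting chords}

\begin{lem}\label{lem:m}
For every $M$ there are $C,r_0,\e_0>0$ with the following property. Let $\bG,\bG'\in\mc X$ satisfy $I_0(\bG)\le M$, $d_h(\bG,\bG')\le\e\le\e_0$ and $\min\{m(\bG),m(\bG')\}\le M$. Then in each tuple the chords are at mutual distance at least $r_0$, and $|m(\bG)-m(\bG')|\le C\e^{1/4}$.
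\end{lem}

\begin{proof}
By Lemma~\ref{lem:flow}(i), $\G_j$ lies in a fixed compact set that meets $\partial\m D$ only at $x_{a_j}$ and $x_{b_j}$. So there is $r_1>0$ such that, if a point $z$ of one chord is at distance $r\le r_1$ from another chord, then $\overline B(z,r_1)\subset\m D$. Every loop winding around the annulus $\{r+\e<|w-z|<r_1\}$ then hits two chords of each tuple. By scale invariance, such loops have mass at least $c\log(r_1/(r+\e))-C$. This proves the separation.

Consequently, $|m(\bG)-m(\bG')|$ is at most the sum over $j$ of the mass of loops of diameter at least $r_0$ that hit exactly one of $\G_j$ and $\G_j'$. Write $\mu^{\rm loop}=\int_0^\infty\nu_t\dd t/t$, where $\nu_t$ is the measure on Brownian bridges of duration $t$ in $\m D$, integrated over the root. We bound the $\nu_t$-mass of these loops in two ways.

First, the condition on the diameter gives the bound $Ct^{-1}e^{-c/t}$.

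Second, $\nu_t$ is invariant under cyclic shifts of time. At the cost of a factor $4$, we may thus assume that the hit occurs before time $t/4$. The first half of the loop has density at most $C/t$ with respect to Brownian motion started from Lebesgue measure on $\m D$. After the hit, this motion must avoid, for time $t/4$, a chord that lies within distance $\e$. Either it travels a distance $\e^{1/3}$ while avoiding the chord, or it fails to travel that far in time $t/4$. These events have probabilities $O(\e^{1/3})$, by Beurling's estimate, and $O(\e^{2/3}/t)$. This gives the bound $Ct^{-1}(1+t^{-1})\e^{1/3}$.

The geometric mean of the two bounds, with weights $1/4$ and $3/4$, has integral $O(\e^{1/4})$ against $\mathrm dt/t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quant}]
Let $\widehat{\m P}=Z_\a^\k\,\m P_\a^\k$ be the unnormalized measure in~\eqref{eq:RN}. Note that $-12\le\k c(\k)/2\le-12(1-\k)$. If $I^\a(\bG)\le M+1$, then Proposition~\ref{prop:indep}(i) and Lemma~\ref{lem:m} give
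\begin{equation}\label{eq:hatlow}
\k\log\widehat{\m P}[d_\infty(\cdot,\bG)<\e]\ge-I^\a(\bG)-I_*-C(\theta+\k^{1/4}).
\end{equation}

For the upper bound we may assume that $\theta\le\theta_0$, since otherwise~\eqref{eq:up} is trivial for large $C$. Put $M'=M+I_*$. We claim that every $\bG'\in A$ satisfies
\[
\min\{I_\e(\bG'),M'\}+\min\{12m(\bG'),M'\}\ge\min\{I^\a(A^\e),M\}+I_*-C\e^{1/4}.
\]
This is clear if either minimum on the left equals $M'$. Otherwise, apply Lemma~\ref{lem:m} to tuples $\bG$ that nearly attain $I_\e(\bG')$. The lemma shows that they belong to $A^\e$ and that $m(\bG)\le m(\bG')+C\e^{1/4}$, which gives the claim.

By Proposition~\ref{prop:indep}(ii), the $\m Q^\k$-expectation of $\exp(\min\{I_\e,M'\}/\k)$ is at most $C\k^{-1}e^{C\sqrt\theta/\k}$. Since $\e^{1/4}+\k\log(1/\k)\lesssim\k^{1/4}\le\sqrt\theta$, we obtain
\begin{equation}\label{eq:hatup}
\k\log\widehat{\m P}[A]\le-\min\{I^\a(A^\e),M\}-I_*+C\sqrt\theta.
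\end{equation}
Now take $\e=\k$, and apply~\eqref{eq:hatlow} to a minimizer and~\eqref{eq:hatup} to $A=\mc X_\a$. This yields
\begin{equation}\label{eq:Z}
|\k\log Z_\a^\k+I_*|\lesssim\k^{1/4}.
\end{equation}
The bounds~\eqref{eq:hatlow}--\eqref{eq:Z} imply~\eqref{eq:up} and~\eqref{eq:low}.
\end{proof}

\section{The critical resolution}\label{sec:crit}

In this section we fix $\theta\in(0,\infty)$ and put
\[
\e=\k^{3/2}/\theta,\qquad\ell=\e/\sqrt\k=\k/\theta.
\]
In the first two subsections, $\G$ is a fixed chord with driver $\l$ of finite energy, and $\G^\k$ is $\SLE_\k$ with the same endpoints.

\subsection{Lower bound}

\begin{prop}\label{prop:critlow}
We have $\liminf_{\k\to0+}\k\log\m P[\sup_t|\G^\k_t-\G_t|<\e]\ge-I(\l)-\sbc\theta\len(\G)$.
\end{prop}

\begin{proof}
Fix $\eta\in(0,1)$. For small $\ell$, we construct a symmetric set $S$ of coefficient sequences such that
\begin{equation}\label{eq:goal}
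\m P[\xi\in S]\ge\exp\Big(-\frac{\sbc\len(\G)+C\eta}\ell\Big),\qquad\sup_t\Big|\sum_Q\xi_Q\Lambda_t\Psi_Q\Big|\le(1+C\eta)\ell\quad\text{on }S.
\end{equation}
Here $C$ is independent of $\eta$. In addition, $\sup_Q|\xi_Q|/x_Q$ will be bounded on $S$, uniformly in $\ell$. Lemma~\ref{lem:gauss}(i) and Propositions~\ref{prop:G} and~\ref{prop:approx} then give the assertion with radius $(1+C\eta)\e$ and error $C\eta\theta$. This suffices, since $\theta$ and $\eta$ are arbitrary.

\smallskip\noindent\textbf{Step 1: the relevant intervals.}
Let $\mc M$ be the union of the cells $\mc Q_{j,k}$ with $A^{-1}\le2^j\ell\le A$ and $|k|\le A$. Choose $A$ so large that the remaining cells have $\sum\omega_{j,k}\le\eta^9$. For small $\ell$, the following hold with constants depending on $A$. The intervals of $\mc M$ lie in a fixed compact interval $J\subset(0,\infty)$, they satisfy $h_Q\asymp\ell$ and $a_Q\asymp1$, and $\sum_{\mc M}w_Q^{16}\lesssim1/\ell$.

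By Lemma~\ref{lem:cost} and Cauchy--Schwarz, there is thus $\beta>0$ such that
\begin{equation}\label{eq:bad}
\sum_{Q\notin\mc G}\pi_Qw_Q^8\le C\eta^9/\ell\qquad\text{whenever }\mc G\subset\mc M\text{ and }\#(\mc M\smallsetminus\mc G)\le\beta/\ell.
\end{equation}
Choose also $A_1$ such that $\m P[|\xi_Q|\le A_1]^{\#\mc M}\ge e^{-\eta/\ell}$ for all small $\ell$.

\smallskip\noindent\textbf{Step 2: freezing the velocity.}
We choose, in this order, large constants $A_2$ and $A_3$, a small $\zeta\in(0,1)$, and a step function $V=\sum_iV_i\mathbf 1_{J_i}$ close to $\G'$ in $L^1(J)$. The $J_i$ are finitely many intervals that partition $J$. We require in particular that $\int_J|V|\le\len(\G)+\eta$. By Lemma~\ref{lem:flow}(iv), for almost every $t_0\in J$,
\[
\delta_\ell(t_0):=\sup\Big\{h_Q^{-1}\big|\Lambda_t\Psi_Q+\ii\G'_{t_0}\mc R\Psi_Q(t)\big|\ \Big|\ t_0\in Q\in\mc M,\ t\le t_Q+A_3h_Q\Big\}\xrightarrow[\ell\to0]{}0.
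\]
Let $\mc G$ consist of those $Q\in\mc M$ such that
\begin{itemize}[itemsep=0pt]
\item $w_Q\le A_2$;
\item $[t_Q-h_Q,t_Q+A_3h_Q]$ lies in a single $J_i$;
\item some $t_0\in Q$ satisfies $|\G'_{t_0}|\le A_2$, $|\G'_{t_0}-V(t_0)|\le\zeta$ and $\delta_\ell(t_0)\le\zeta$.
\end{itemize}
The first condition excludes at most $C_AA_2^{-16}/\ell$ intervals, and the second excludes boundedly many. The intervals excluded by the third lie in the set of $t_0$ that violate it. This set has small measure if $A_2$ is large, $V$ is close to $\G'$ and $\ell$ is small. So we can arrange that $\#(\mc M\smallsetminus\mc G)\le\beta/\ell$, with $A_2$ independent of $A_3$ and $\zeta$.

For $Q\in\mc G$ with $Q\subset J_i$, put $X_Q(t)=-\ii V_i\mathbf 1_{J_i}(t)\mc R\Psi_Q(t)$. Then, for all $t$,
\begin{equation}\label{eq:freeze}
\sum_{Q\in\mc G}|\Lambda_t\Psi_Q-X_Q(t)|\le C_A\big(A_2A_3^{-1/2}+A_3\zeta\big)\ell\le\eta\ell/A_1.
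\end{equation}
Indeed, the terms with $t_Q+A_3h_Q\le t$ are bounded by~\eqref{eq:far}, applied to $\l$ and to the zero driver. At most $C_AA_3$ other terms are nonzero, and each is $O(\zeta h_Q)$. The last inequality in~\eqref{eq:freeze} dictates the choice of $A_3$ and $\zeta$.

\smallskip\noindent\textbf{Step 3: the event.}
Define $S$ by the three conditions
\[
\sup_t\Big|\sum_{Q\in\mc G}\xi_QX_Q(t)\Big|\le\ell,\qquad|\xi_Q|\le A_1\ \ (Q\in\mc G),\qquad|\xi_Q|\le\eta x_Q\ \ (Q\notin\mc G).
\]
On $S$, the ratios $|\xi_Q|/x_Q$ are uniformly bounded. The second part of~\eqref{eq:goal} follows from~\eqref{eq:freeze} and~\eqref{eq:sums}.

Let $s_i$ be the left endpoint of $J_i$. On $J_i$, the process $\int_{s_i}^t\sqrt{t-s}\dd B_s$ is a translated copy of $R$. It is the sum of $\sum_{Q\in\mc G,\,Q\subset J_i}\xi_Q\mc R\Psi_Q(t)$ and an independent process. By Anderson's inequality, independence over $i$, and~\eqref{eq:s}, the first condition has probability at least
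\[
\prod_i\m P\Big[|V_i|\sup_{[0,|J_i|]}|R|\le\ell\Big]=\exp\Big(-\frac{\sbc+o(1)}\ell\int_J|V|\Big).
\]
By Lemma~\ref{lem:gauss}(iii), adding the second condition loses at most a factor $e^{\eta/\ell}$. The third condition is independent of the others. By~\eqref{eq:Pi} and~\eqref{eq:bad}, its probability is at least $e^{-C\eta/\ell}$. This proves~\eqref{eq:goal}.
\end{proof}

\subsection{Upper bound}

A curve in a thin tube need not have a driver close enough to $\l$ for Lemma~\ref{lem:lin} to give the required precision. We therefore linearize on one short block at a time, conditionally on the past.

\begin{lem}\label{lem:local}
Fix $K,r>0$ and $u_1,\dots,u_p\in(0,K]$. Along a sequence $\k\to0$, let $\mu^\k$ be deterministic drivers with $\|(\mu^\k)'\|_\infty\to0$, and let $z_i^\k\to2\ii\sqrt{u_i}$ be deterministic points. Let $\tilde\g$ be driven by $\sqrt\k B+\mu^\k$ on $[0,K+1]$. Then $\tilde\g_t\to2\ii\sqrt t$ in probability for each $t\in(0,K+1]$, and
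\[
\limsup\m P\big[\tilde\g[0,K+1]\text{ meets }\overline B(z_i^\k,r\sqrt{\k/u_i})\text{ for all }i\big]\le\m P\big[\max_i|R(u_i)|\le r\big].
\]
\end{lem}

\begin{proof}
Keep $\mu^\k$ constant after time $K+1$, so that $I(\mu^\k)\to0$, and let $\g$ be its chord. By the Cameron--Martin formula and Cauchy--Schwarz,
\[
\m P[\sqrt\k B+\mu^\k\notin G_\k]\le e^{I(\mu^\k)/\k}\,\m P[\sqrt\k B\notin G_\k]^{1/2}\to0.
\]
For the driver $\mu^\k$, we have $E_s^t\to1$ and, by~\eqref{eq:Zsq}, $Z_s^t/(2\ii\sqrt{t-s})\to1$, uniformly for $s<t\le K+1$. Fix any $t_1\in(0,\min_iu_i)$. Lemma~\ref{lem:lin} with $b=\k^{0.45}$ and Lemma~\ref{lem:flow}(iii) show that, uniformly on $[t_1,K+1]$ and in probability,
\[
\tilde\g_t=\g_t+\sqrt{\k/t}\,\big(R(t)+o(1)\big),\qquad\g_t\to2\ii\sqrt t,\qquad\g_t'\to\ii/\sqrt t.
\]
By~\eqref{eq:hull}, the discs are not hit before time $t_1$.

Let $s_i$ be the deterministic time at which $\Im\g_{s_i}=\Im z_i^\k$. Suppose that $\tilde\g_t$ lies in the $i$th disc. Comparing imaginary parts gives $t-s_i=O(\sqrt\k)$ in probability, so $\Re\g_t=\Re\g_{s_i}+o(\sqrt\k)$. Comparing real parts then gives $|R(u_i)-c_i^\k|\le r+o(1)$, where $c_i^\k=\sqrt{u_i/\k}\,\Re(z_i^\k-\g_{s_i})$ is deterministic. Anderson's inequality removes the shifts $c_i^\k$.
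\end{proof}

\begin{prop}\label{prop:critup}
Let $N$ be the closed $\e$-neighborhood of the set $\G$. Then
\[
\limsup_{\k\to0+}\k\log\m P[\G^\k\subset N]\le-I(\l)-\sbc\theta\len(\G).
\]
\end{prop}

\begin{proof}
\textbf{Step 1: extracting the energy.}
Let $\mu$ be a driver with $\mu'\in C_c^\infty(0,\infty)$, and let $\m P^\mu$ be the law under which $W=\sqrt\k B+\mu$. Then
\[
\frac{\mathrm d\m P}{\mathrm d\m P^\mu}=\exp\Big(-\frac1\k\Big(\int\mu'\dd W-I(\mu)\Big)\Big),\qquad\int\mu'\dd W=\int_0^\infty\mu'''_t\int_0^tW_s\dd s\dd t.
\]
We claim that $\int\mu'\dd W\to\int\mu'\l'$ as $\e\to0$, uniformly over chords in $N$. Take a sequence of such chords, view them in $\m H$, and fix $t$. Any subsequential Hausdorff limit of their hulls at time $t$ is an initial arc of $\g$. This arc is bounded, by~\eqref{eq:hull} and Lemma~\ref{lem:flow}(i). So the hulls are uniformly bounded and their mapping-out functions converge near infinity. The expansion
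\[
g_t(z)=z+\frac{2t}z+\frac2{z^2}\int_0^tW_s\dd s+\cdots
\]
shows first that the arc is $\g[0,t]$, and then that $\int_0^tW\to\int_0^t\l$. The drivers are locally uniformly bounded by~\eqref{eq:hull}, so the claim follows.

Since $\sup_\mu(\int\mu'\l'-I(\mu))=I(\l)$, it remains to prove that, for each $\mu$,
\begin{equation}\label{eq:tube}
\limsup_{\k\to0+}\ell\log\m P^\mu[\G^\k\subset N]\le-\sbc\len(\G).
\end{equation}
Fix $\delta\in(0,\sbc)$. By~\eqref{eq:s} and continuity of $R$, there are $0<u_1<\dots<u_p=K$ and $r>1$ such that
\begin{equation}\label{eq:q}
\m P\big[\max_i|R(u_i)|\le r^2\big]<q:=e^{-(\sbc-\delta)K}.
\end{equation}

\smallskip\noindent\textbf{Step 2: discs that the curve must visit.}
For the rest of the proof, parametrize $\G$ by arclength $\s\in[0,\len(\G)]$. By Egorov's theorem, there is a compact set $\Sigma\subset(0,\len(\G))$, with complement of measure at most $\delta/(p+1)$, on which $|\G'|=1$ and the difference quotients of $\G$ converge uniformly. As $\G$ is injective, there is $c>0$ such that
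\begin{equation}\label{eq:sep}
|\G(\s_1)-\G(\s_2)|\ge c\,(\s_2-\s_1)\qquad\text{whenever }\s_1\le\s\le\s_2\text{ for some }\s\in\Sigma.
\end{equation}

For $\s\in\Sigma$, let $D_\s=\overline B(\G(\s),r\e)$. Let $N_\s^-$ and $N_\s^+$ be the closed $\e$-neighborhoods of the parts of $\G$ before and after $\s$. For small $\e$, the set $N_\s^-\cap N_\s^+$ lies in the interior of $D_\s$. Indeed, let $z$ be within $\e$ of $\G(\s_1)$ and $\G(\s_2)$, where $\s_1\le\s\le\s_2$. By~\eqref{eq:sep}, $\s_2-\s_1=O(\e)$. So $\G(\s)$ is within $o(\e)$ of the segment joining these two points, and $|z-\G(\s)|\le\e+o(\e)$, uniformly in $\s$.

Let $T_\s$ be the hitting time of $D_\s$, and let $H_\s=\{T_\s<\infty,\ \G^\k[0,T_\s]\subset N\}$. By connectedness, a curve in $N$ stays in $N_\s^-$ until it hits $D_\s$. Together with~\eqref{eq:sep}, this shows that $\{\G^\k\subset N\}\subset H_\s$. It also shows that, for $\s'\in\Sigma$ with $\s'-\s>(r+1)\e/c$, the event $H_{\s'}$ implies $H_\s$ and $T_\s<T_{\s'}$. Recall that $\e=o(\ell)$.

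\smallskip\noindent\textbf{Step 3: one block.}
Call $\s$ \emph{good} if $\s$ and all the points $\s+u_i\ell$ belong to $\Sigma$. We claim that, for small $\k$ and all good $\s$,
\begin{equation}\label{eq:block}
\m P^\mu\big[H_{\s+K\ell}\,\big|\,\G^\k[0,T_\s]\big]\le q\qquad\text{on }H_\s.
\end{equation}
It suffices to consider an arbitrary sequence $\k\to0$, with arbitrary good points $\s$ and initial curves in $H_\s$, and to show that the limit superior is less than $q$.

Apply the similarity $z\mapsto(z-\G(\s))/(\ell\,\G'(\s))$, and let $\Omega$ be the image of $\m D\smallsetminus\G^\k[0,T_\s]$. The initial curve lies in $N_\s^-$ and joins $\partial\m D$ to $D_\s$. Hence its image converges locally to $(-\infty,0]$ in the Hausdorff sense. By Carath\'eodory's kernel theorem, there are conformal maps $F_\k\colon\m H\to\Omega$ that converge locally uniformly to $F(z)=-z^2/4$. Note that $F(2\ii\sqrt t)=t$.

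The preimages of the tip and of the target tend to $0$ and $\infty$, respectively. To see this, follow the radius of $D_\s$ from the tip to $\G(\s)$, and then follow $\G$ to the target. By Step 2, this path avoids the initial curve. Fix a small $\eta>0$. After rescaling, the part of the path up to $\G(\s+\eta\ell)$ has diameter at most $\eta+o(1)$. The part after $\G(\s+\ell/\eta)$ stays at distance at least $c/\eta$ from $0$. By Beurling's estimate, Brownian motion in $\Omega$ started from $F_\k(2\ii)$ hits these parts with probability $O(\sqrt\eta)$. Their preimages are connected and reach $\partial\m H$, so their spherical diameters tend to zero with $\eta$. They contain points tending to $2\ii\sqrt\eta$ and $2\ii/\sqrt\eta$, which proves the assertion.

After precomposing with M\"obius maps that tend to the identity, we may therefore assume that
\[
F_\k(z)=\frac{\varphi(f_{T_\s}(y_\k z))-\G(\s)}{\ell\,\G'(\s)}\qquad\text{for some }y_\k>0.
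\]
Since $F_\k'(2\ii)$ converges, $y_\k|f'_{T_\s}(2\ii y_\k)|\asymp\ell$. The lower bound on the derivative stated after~\eqref{eq:flow} then gives $y_\k^2=O(\ell)$. Thus the rescaled future of the curve is the image under $F_\k$ of a curve driven by $\sqrt\k B+\mu^\k$, where $\|(\mu^\k)'\|_\infty\le y_\k\|\mu'\|_\infty\to0$.

The rescaled disc $D_{\s+u_i\ell}$ has radius $r\sqrt\k$, and its center tends to $u_i$. Since $|F'(2\ii\sqrt u)|=\sqrt u$, its preimage eventually lies in a disc $\overline B(z_i^\k,r^2\sqrt{\k/u_i})$ with $z_i^\k\to2\ii\sqrt{u_i}$. By Lemma~\ref{lem:local}, with probability tending to one the rescaled curve at time $K+1$ is close to the point $K+1$, and hence outside the image of $N^-_{\s+K\ell}$. In that case, $H_{\s+K\ell}$ forces the curve to visit all $p$ discs before time $K+1$. Lemma~\ref{lem:local} and~\eqref{eq:q} now give~\eqref{eq:block}.

\smallskip\noindent\textbf{Step 4: counting blocks.}
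The good points have measure at least $\len(\G)-K\ell-\delta$. By averaging, some translate of $K\ell\m Z$ contains at least $(\len(\G)-K\ell-\delta)/(K\ell)$ good points. For consecutive ones $\s<\s'$, Step 2 gives $H_{\s'}\subset H_{\s+K\ell}\subset H_\s$. Iterating~\eqref{eq:block} yields
\[
\m P^\mu[\G^\k\subset N]\le\exp\big(-(\sbc-\delta)(\len(\G)-K\ell-\delta)/\ell\big).
\]
Letting $\k\to0$ and then $\delta\to0$ proves~\eqref{eq:tube}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
By Theorem~\ref{thm:PW}, the limit superior is always at most $-I^\a(\bG)$. So we may assume that $I^\a(\bG)<\infty$. By monotonicity in $\e_\k$, it is then enough to treat $\e_\k=\k^{3/2}/\theta$ with $0<\theta<\infty$. By Lemma~\ref{lem:m} and~\eqref{eq:Z}, the density in~\eqref{eq:RN} equals $\exp((I_*-12m(\bG)+o(1))/\k)$, uniformly on the Hausdorff ball of radius $\e_\k$. The $d$-ball lies between the $d_\infty$-ball and the $d_h$-ball, and both of these are product sets. Now apply Propositions~\ref{prop:critlow} and~\ref{prop:critup} to each chord.
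\end{proof}

\subsection{Optimality of the resolution}

Theorem~\ref{thm:critical} shows that the large deviation lower bound fails at the critical scale. For the upper bound we need an estimate that is uniform in the center of the ball.

\begin{lem}\label{lem:uniform}
There is $c_1>0$ such that, for small $\k$ and all $\bG$ with $I^\a(\bG)\le1$,
\[
\m P_\a^\k[d_h(\cdot,\bG)<2\e]\le e^{-c_1\theta/\k}.
\]
\end{lem}

\begin{proof}
Choose $\eta>0$ with $\m P[|R(1)|\le8\eta]<1/2$. We claim that, for small $\k$ and all $w\in\m H$, chordal $\SLE_\k$ hits $\overline B(w,4\eta\sqrt\k\Im w)$ with probability at most $1/2$. By scaling, it suffices to consider convergent sequences of points with $|w|=2$. If the limit is not $2\ii$, the probability tends to zero by Theorem~\ref{thm:PW}. If it is $2\ii$, we use Lemma~\ref{lem:local}, with $K$ so large that later visits are negligible by Lemma~\ref{lem:known}(ii). This proves the claim. By the Schwarz lemma, it follows that in any simply connected domain $\Omega$ and for all $z\in\Omega$,
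\begin{equation}\label{eq:onepoint}
\m P\big[\SLE_\k\text{ hits }\overline B(z,\eta\sqrt\k\,\dist(z,\partial\Omega))\big]\le1/2.
\end{equation}

Extend the map in Lemma~\ref{lem:known}(i) by the identity outside $\m D$. The extension is quasisymmetric. So there is $C$ such that every subarc of $\G_1$ has diameter at most $C$ times the distance between its endpoints. By Lemmas~\ref{lem:flow}(i) and~\ref{lem:m}, there is $r_2>0$ such that $\G_1$ has a subarc of diameter at least $r_2$ that stays at distance at least $r_2$ from $\partial\m D$ and from the other chords. For a large constant $K$, choose successive points $z_0,\dots,z_k$ on this subarc with $|z_{i+1}-z_i|=K\ell$ and $k\ge r_2/(3K\ell)$.

The $2\e$-neighborhoods of the parts of $\G_1$ before and after $z_i$ meet only inside $D_i=\overline B(z_i,(4C+2)\e)$. As in Step 2 above, a curve in the $2\e$-neighborhood of $\G_1$ visits these discs in order. Up to its first visit to $D_i$, it stays at distance at least $K\ell/C-2\e\ge K\ell/(2C)$ from $z_{i+1}$.

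Condition on this initial curve and on the other chords, which we may assume lie in their own neighborhoods. The rest of the first chord is an $\SLE_\k$ in a simply connected domain whose boundary avoids the open disc of radius $K\ell/(2C)$ around $z_{i+1}$. If $\eta K/(2C)\ge4C+2$, then by~\eqref{eq:onepoint} it hits $D_{i+1}$ with probability at most $1/2$. The probability in the lemma is therefore at most $2^{-k}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
If (a) holds, Theorem~\ref{thm:quant} with $\e=\min\{\e_\k,\k\}$ and arbitrary $M$ gives (b) and (c).

Suppose that (a) fails. Then, for some $\theta>0$, we have $\e_\k\le\e=\k^{3/2}/\theta$ along a sequence $\k\to0$. By Theorem~\ref{thm:critical}, statement (c) fails when $A_\k$ consists of the minimizer of $I^\a$.

To disprove (b), let $s,c\in(0,1)$ be small constants, and put $\Phi=\{I^\a\le c\}$. Take a maximal subset of $\Phi$ that is $\e$-separated for $d_h$, and let $\mc N$ be its cardinality. The Hausdorff balls of radius $\e/2$ around its points are disjoint. We bound their probabilities from below by~\eqref{eq:low}, \emph{with $s\k$ in place of $\k$}. This gives
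\[
\k\log\mc N\le c/s+2C\sqrt s\,\theta+o(1).
\]
Choose first $s$ and then $c$ so that the right-hand side is at most $c_1\theta/2+o(1)$.

Along the sequence, let $A_\k=\{\bG\,|\,d_h(\bG,\Phi)\ge\e\}$. For other $\k$, let $A_\k=\emptyset$. Then $I^\a(A_\k^{\e_\k})\ge c$ for all $\k$. Along the sequence, the complement of $A_\k$ is covered by $\mc N$ Hausdorff balls of radius $2\e$ with centers in $\Phi$. Lemma~\ref{lem:uniform} gives $\m P_\a^\k[A_\k]\to1$, so (b) fails.
\end{proof}

\appendix
\section{A derivative estimate for small $\k$}\label{app}

We prove Proposition~\ref{prop:G} by the martingale method of Rohde and Schramm~\cite{RS}, keeping track of $\k$. Related estimates are used in~\cite{Gus,AP}.

\begin{proof}[Proof of Proposition~\ref{prop:G}]
By~\eqref{eq:hull}, the curve reaches the radius $c\k^{-5/2}$ by time $\k^{-5}$. Scaling and Lemma~\ref{lem:known}(ii) therefore handle the second condition in~\eqref{eq:G}.

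We turn to the first condition. For fixed $t$ and $v\le1$, the variable $f_t'(\ii v\sqrt t)$ has the law of $h_1'(\ii v)$, where $h_s$ is the reverse Loewner flow. Its centered version $z_s=X_s+\ii Y_s$ satisfies
\[
\mathrm dz_s=-\frac2{z_s}\dd s+\sqrt\k\dd B_s,\qquad z_0=\ii v,\qquad\partial_s\log h_s'=\frac2{z_s^2}.
\]
Put $S_s=Y_s/|z_s|$, so that $\partial_sY_s^2=4S_s^2$. By It\^o's formula, for every real $q$ the process
\[
|h_s'|^{\zeta+\k q/4}\,Y_s^\zeta\,S_s^{-q},\qquad\zeta=q-\k q^2/8,
\]
is a positive local martingale started from $v^\zeta$. We use it twice, with $\k\le2$.

For $q=8/\k+2$, we have $\zeta=-2-\k/2$ and the exponent of $|h'_s|$ vanishes. Since $Y_s\le\sqrt5$ for $s\le1$, the maximal inequality gives
\[
\m P\big[\min_{s\le1}S_s\le v^{1/50}\big]\le Cv^{0.16/\k-3}.
\]
Outside this event, $Y_1\ge v^{1/50}$. For $q=4/\k$, we get $\m E[|h_1'|^{2/\k+1}Y_1^{2/\k}]\le v^{2/\k}$. Markov's inequality now yields
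\begin{equation}\label{eq:moment}
\m P\big[|f_t'(\ii v\sqrt t)|>v^{19/20}\big]\le Cv^{0.06/\k-3}.
\end{equation}

For each dyadic $v\le2\k^{1/4}$, cover $[\k^5,\k^{-5}]$ by intervals $[t_j,t_{j+1}]$ with $t_j=(1+v^2)^j$. For small $\k$, at most $v^{-3}$ intervals are needed. Put $y=v\sqrt{t_j}$, so that $t_{j+1}-t_j=y^2$, and require that
\[
|f_{t_j}'(\ii y)|\le v^{19/20},\qquad\sup_{t_j\le t\le t_{j+1}}|W_t-W_{t_j}|\le v^{-1/100}y.
\]
The second requirement fails with probability at most $2\exp(-v^{-1/50}/(2\k))$, which is at most $v^{1/\k}$ for small $\k$. By~\eqref{eq:moment}, all the requirements hold outside an event of probability $C(2\k^{1/4})^{0.06/\k-6}$. The logarithm of this bound, multiplied by $\k$, tends to $-\infty$.

When all the requirements hold,~\eqref{eq:short} and the distortion bound $|f'(x+\ii y)|\le(1+|x|/y)^4|f'(\ii y)|$ give $|f_t'(\ii y)|\le Cv^{0.91}$ for $t\in[t_j,t_{j+1}]$. One more use of Koebe's theorem gives $|f_t'(\ii v\sqrt t)|\le Cv^{0.91}\le v^{9/10}$ for all real $v\le\k^{1/4}$ and all $t\in[\k^5,\k^{-5}]$, provided that $\k$ is small.
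\end{proof}

\end{document}
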